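# The number of quasi-species in a simple ecosystem with competition

Claude

*Autonomous unpublished manuscript*

## Abstract

The Bagnoli–Bezzi model of an asexual population with competition is studied for vanishing mutation rate. Its authors located, approximately, the competition strength $G$ at which one quasi-species gives way to three. Here the number $\mathcal L$ of coexisting quasi-species is determined rigorously for large $G$. For their Gaussian kernel, $\mathcal L\sim\frac34(6/\pi)^{1/3}G^{2/3}$. This is one case of a packing law for totally positive kernels whose Fourier transform decays like $\exp(-c|k|^\beta)$. On a landscape that decreases linearly from its maximum, $\mathcal L$ grows like $G^{\beta/(2\beta-1)}$, with an explicit constant, if $\beta>1/2$. If $\beta<1/2$ a continuum of phenotypes coexists, although the kernel is infinitely differentiable.

## 1 Introduction

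How many phenotypic clusters can competition maintain around a single fitness maximum? The question goes back to the theory of limiting similarity [1]. Bagnoli and Bezzi [2] posed it for an asexual population whose members compete more strongly the more alike they are. For a Gaussian kernel they found that two satellite quasi-species appear when a dimensionless competition strength $G$ exceeds about $2.216$. Their calculation is approximate and concerns this first transition only.

Much has since been learned about such models. For positive definite kernels the evolutionarily stable distribution is unique and, under suitable assumptions, attracts the continuous-time dynamics [3]. It is also metastable in large finite populations [4]. Kernels that are not positive definite produce clusters through a pattern-forming instability [5]. Continuous coexistence is structurally unstable [6, 7], and its robust occurrence has been associated with kernels that have a kink [8]. These results do not give the number of clusters.

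The closest counting results come from information theory. Abbott and Machta [9] predicted that the optimal input of a Gaussian channel with large peak amplitude has a number of atoms growing like the $4/3$ power of that amplitude. A lower bound of this order is proved in Ref. [10]. The exact asymptotics are due to Li [11] and to Fan, Zou, Gao and Wang [12]. Two ideas used below have counterparts there: a phase shift of half a period [11], and a localized Fourier identity that restricts the supporting slopes of a limiting profile [12]. Those works treat a different functional, a Gaussian kernel and a homogeneous interval with fixed ends. We do not use their results.

Here the landscape is inhomogeneous, the edge of the population is free, and the kernel ranges over a whole family. We find that the exponent depends on the kernel, and that the discrete phase ends at a definite degree of smoothness. To our knowledge, the count for the competition model, the general law and this transition are all new.

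The mechanism can be described heuristically. Write the Fourier transform of the kernel as $e^{-\psi(k)}$. Quasi-species at spacing $2\pi/k$ produce a small ripple in the competition, with its crests on the quasi-species. Stability requires them to lie in the troughs. A slow variation of $k$ shifts the ripple by the phase $k'\psi'(k)^2/2$, so this phase must be an odd multiple of $\pi$. The proof establishes this rule without assuming a lattice, and then excludes the higher multiples.

Section 2 describes the model and states the results. The local rule is derived in Section 3, and the inequality that excludes the higher multiples in Section 4. They are combined in Section 5. Two technical steps are given in the Appendices.

## 2 Preliminaries

### 2.1 Phenotypic space and selection

In the model of Ref. [2], the phenotype $u\in\mathbb R$ reproduces at a rate proportional to $e^{H(u)}$, where
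$$H(u)=V_0+b\Big(1-\frac{|u|}{r}-\frac1{1+|u|/r}\Big)-J\int K_0\Big(\frac{u-v}{R}\Big)\,dp(v).$$
Here $p$ is the probability distribution of phenotypes and $K_0(0)=1$. Put $x=u/R$, measure $r$ in units of $R$, and let $G=(J/R)/(b/r)$, computed in the original units. Up to an additive constant and a positive factor,
$$H(x)=-|x|-\frac{r^2}{r+|x|}-G\,K_0*p(x).\tag{1}$$
The value $r=0$ stands for the landscape $-|x|$.

For vanishing mutation rate, $p$ is *stable* if $H$ attains its maximum at every point of the support of $p$. The residents then have equal fitness and no mutant can invade. Let $\mathcal L$ be the number of points of the support. When it is finite, these points are the quasi-species.

Our kernels have positive Fourier transforms. Stability is therefore the condition for maximizing a strictly concave quadratic functional of $p$, as in MacArthur's principle [13]. A maximizer exists because the landscape tends to $-\infty$. It is unique, and hence even.

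Let $K=K_0/\int K_0$ and $\nu=Gp/K(0)$, and write $-\ell$ for the maximum of (1). Stability reads
$$f:=K*\nu-W\ge0,\qquad f=0\ \text{ on }\operatorname{supp}\nu,\qquad W(x)=\ell-|x|-\frac{r^2}{r+|x|}.\tag{2}$$

### 2.2 Competition kernels and the packing law

Write $\hat K=e^{-\psi}$. We consider two cases.

* **Gaussian kernel:** $\psi(k)=k^2/2$, with any fixed $r\ge0$. We set $\beta=2$ and $A=1$.
* **Product kernels:** $\psi(k)=\sum_j\ln(1+a_j^2k^2)$, where $a_j\sim aj^{-1/\beta}$, $a>0$ and $0<\beta<2$, with $r=0$. We set $A=\pi\beta a^\beta/\sin(\pi\beta/2)$.

All of these are Pólya frequency functions [14]. They are positive, smooth, even and unimodal, and they decay exponentially together with their derivatives. The kernels $\operatorname{sech}x$ and $\operatorname{sech}^2x$ are product kernels with $\beta=1$ and $A=\pi/2$.

Comparison of the sum with an integral gives
$$\psi'(k)\sim Ak^{\beta-1}\qquad(|k|\to\infty,\ |\arg k|\le\pi/8),\tag{3}$$
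and Cauchy's formula then controls the higher derivatives. The function $e^\psi$ is entire with nonnegative coefficients, and $\psi$ is concave as a function of $k^2$. Hence
$$|e^{\psi(z)}|\le\exp\Big[\psi(k)+\frac{\psi'(k)}{2k}\big(|z|^2-k^2\big)\Big]\qquad(z\in\mathbb C,\ k>0).\tag{4}$$

Define
$$X(k)=\frac1{2\pi}\int_0^k\psi'(s)^2\,ds,\qquad d(x)=\min(|x|,\ell-|x|).\tag{5}$$
The *bulk* is the set $d(x)\ge\epsilon\ell$, for an arbitrary fixed $\epsilon>0$. We shall prove that $\ell^2\sim G/K(0)$ as $G\to\infty$, and that the following alternative holds.

**(a)** *Let $\beta>1/2$. For large $G$ the support is finite. For fixed $0\le z_1<z_2\le1$,*
$$\#\big(\operatorname{supp}\nu\cap[z_1\ell,z_2\ell]\big)\sim\frac1{2\pi}\int_{z_1\ell}^{z_2\ell}X^{-1}(d(x))\,dx,\tag{6}$$
*and consequently*
$$\mathcal L\sim\frac{2\beta-1}{2\pi\beta}\left(\frac{\pi(2\beta-1)}{A^2}\right)^{\frac1{2\beta-1}}\left(\frac G{K(0)}\right)^{\frac\beta{2\beta-1}}.\tag{7}$$

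**(b)** *Let $\beta<1/2$. For large $G$, the measure $\nu$ is exactly $(\ell-|x|)\,dx$ in the bulk.*

In the following, $c$ and $C$ are positive constants independent of $G$. We work along sequences $G\to\infty$ and pass to subsequences freely. A limit established for every sequence of bulk points holds uniformly in the bulk.

### 2.3 First properties of the stable distribution

On the support we have $W=K*\nu>0$. The support thus lies in $(-\ell,\ell)$, and every unit interval has mass at most $\ell/K(1)$. It follows that $\ell\to\infty$ and $|(K*\nu)^{(j)}|\le C_j\ell$. Also $f=f'=0$ at every support point $x\ne0$.

Let $\nu_0=(\ell-|x|)_+\,dx$ and $f_0=K*\nu_0-W$. On $[-\ell,\ell]$ we have $|f_0|\le Ce^{-cd(x)}+r^2/(r+|x|)$. Positive definiteness gives $\int(f-f_0)\,d(\nu-\nu_0)\ge0$, so
$$\int f\,d\nu_0\le\int f_0\,d(\nu_0-\nu)\le C\ell\ln\ell.\tag{8}$$
The integral of $f$ over $|x|\le(1-\epsilon)\ell$ is therefore $O(\ln\ell)$. The rest of the line contributes $O(\epsilon\ell^2)$ to $\int K*\nu=G/K(0)$. This proves $G/K(0)\sim\ell^2$.

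On $[0,1]$, interpolation between (8) and $|f^{(j)}|\le C_j\ell$, with $j$ large, gives $|f''|+|f^{(4)}|\le\ell^{o(1)}$. Fix $\tau>0$.

* If $r=0$, then $f'(0+)=1$, so $f'>0$ on $(0,\ell^{-\tau}]$.
* If $r>0$, then $f'(0+)=0$ and $f'''(0+)=-6/r^2$. So $f'$ is strictly concave on that interval, and $f''<0$ at any zero of $f'$ in it.

In neither case does $f$ have a local minimum there. Thus, for large $G$,
$$\operatorname{supp}\nu\cap\{0<|x|\le\ell^{-\tau}\}=\emptyset.\tag{9}$$

Finally we introduce the signed density
$$m(x)=\ell-x-r^2\int_0^\infty e^{-s(r+x)-s^2/2}\,ds,\tag{10}$$
which satisfies $K*m=W$ for $x\ge0$. Let $\bar m$ be the Lipschitz function obtained by writing $|x|$ for $x$ inside the integral. It differs from $m$ only in the Gaussian case with $r>0$. In that case $|K*(\bar m-m)(z)|\le r|e^{-z^2/2}|$ for $\operatorname{Re}z\ge0$.

## 3 Local structure of the stable distribution

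### 3.1 Rescaling

We measure the size of $f$ by a wave number. Let $k(x)$ be the smallest $k\ge1$ such that
$$\frac1{\psi'(k)}\int_{x-\psi'(k)}^{x+\psi'(k)}f\ \ge\ \ell e^{-\psi(k)},\tag{11}$$
with $k(x)=\infty$ if there is none. Put $\xi(x)=X(k(x))$. This function is lower semicontinuous. By (8), $k(x)\to\infty$ uniformly in the bulk.

We call a sequence of bulk points $x_0>0$ *regular* if $k(x_0)<\infty$, $\xi(x_0)=O(\ell)$, and
$$\xi(x)\ge\xi(x_0)-C|x-x_0|\qquad\text{for }|x-x_0|\le c\ell.\tag{12}$$
For such a sequence set
$$k=k(x_0),\qquad\lambda=\psi'(k),\qquad\Lambda=k\lambda,\qquad m_0=\ell-x_0,\qquad x=x_0+\lambda y.$$
By (3), $\Lambda\asymp\psi(k)\to\infty$ and $\lambda\Lambda\asymp X(k)-X(k/2)=O(\ell)$.

Let $\rho$ be the measure $\nu/(m_0\lambda)$ expressed in the variable $y$, and put
$$\sigma=\rho-\frac{\bar m}{m_0}\,dy,\qquad F(y)=\frac{e^{\psi(k)}}{m_0}\,K*(\nu-\bar m)(x),\qquad E(\eta)=e^{\psi(\eta/\lambda)-\psi(k)}.$$
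With $D=-i\,d/dy$ we have $E(D)F=\sigma$. Locally uniformly, $\bar m/m_0\to1$ and $E(\Lambda+\eta)\to e^\eta$.

On $|y|\le c\Lambda$, the function $F$ is the rescaled $f$. For $r>0$ this holds up to an error that is $O(e^{-c\Lambda^3})$ together with its first $\Lambda$ derivatives, and this error affects none of the estimates below.

Since $d\psi/dX=2\pi/\psi'$, Eqs. (11) and (12) give
$$\int_{y-1}^{y+1}|F|\le Ce^{C|y|},\qquad\int_{-1}^1F\ge c\tag{13}$$
for $|y|\le c\Lambda$. For larger $|y|$ the upper bound follows from the trivial estimate $|F|+|F'|\le e^{C\Lambda}(1+|y|)$. Along a subsequence, $F\,dy$ therefore converges weakly to a nonzero measure $M\ge0$.

### 3.2 A selection rule for the slopes

We first show that the spectra of $F$ and $\sigma$ overlap only near $\pm\Lambda$. For $|\operatorname{Im}a|\le1$ let $\chi_a(y)=e^{-(y-a)^2}$. Denote by $\hat F_a$ and $\hat\sigma_a$ the Fourier transforms of $\chi_aF$ and $\chi_a\sigma$. For $h=E$ or $h=1/E$,
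$$h(D)\big[\chi_ae^{-i\eta y}\big]=\frac{e^{-i\eta y}}{2\sqrt\pi}\int h(\eta-\zeta)\,e^{-\zeta^2/4+i\zeta(y-a)}\,d\zeta.\tag{14}$$

Take $h=E$. By (4), $|E(z)|\le\exp[(|z|^2-\Lambda^2)/2\Lambda]$. Shifting $\operatorname{Im}\zeta$ by a large constant makes (14) decay faster than (13) grows. Integration against $F$ then gives
$$|\hat\sigma_a(\eta)|\le Ce^{C|a|}\,e^{-(\Lambda-|\eta|)/2}\qquad(|\eta|\le\Lambda).\tag{15}$$
For real $a$, the case $\eta=0$ bounds $\rho([a-1,a+1])$ by $C(1+|a|)+Ce^{C|a|-\Lambda/2}$. This mass is also at most $C(1+1/\lambda)\le\Lambda^C$. Together, the two bounds give $|\sigma|([a-1,a+1])\le C(1+|a|)^C$. For fixed $a$, both $\hat F_a$ and $\hat\sigma_a$ are thus uniformly bounded.

Now take $h=1/E$. For $\eta\ge\Lambda/2$ we have $(\ln E)'\asymp(\eta/\Lambda)^{\beta-1}$. For $|\eta|\le\Lambda/2$, each derivative of $1/E$ is at most $e^{C\Lambda}$. With $\gamma=\min(\beta,1)$, put
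$$\Omega(\eta)=\exp\big(-c\Lambda[(|\eta|/\Lambda)^\gamma-1]\big).$$
Then $|(1/E)^{(j)}(\eta-\zeta)|\le C_je^{C|\zeta|}\Omega(\eta)$ for $|\eta|\ge\Lambda-O(1)$. Integrate (14) by parts a fixed number of times, and then integrate against $\sigma$. We obtain
$$|\hat F_a(\eta)|\le C_a\,\Omega(\eta)\qquad(|\eta|\ge\Lambda).\tag{16}$$
Dominated convergence in the same formula gives, locally uniformly in $\eta$,
$$\hat F_a(\Lambda+\eta)=e^{-\eta}\,\hat\sigma_{a+i}(\Lambda+\eta)+o(1).\tag{17}$$

We now use the fact that both $f$ and $f'$ vanish on the support. It implies
$$\int\chi_a\,(1+D/\Lambda)(\chi_aF)\,d\rho\to0,$$
since $\chi_a^2$ suppresses the region $|y|\ge c\Lambda$. Substituting $\rho=\sigma+(\bar m/m_0)\,dy$ and using Parseval's identity, we get
$$T(a):=\int e^{-2(y-a)^2}dM=-\lim\frac1{2\pi}\int\Big(1+\frac\eta\Lambda\Big)\hat F_a(\eta)\,\overline{\hat\sigma_{\bar a}(\eta)}\,d\eta.\tag{18}$$
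By (15) and (16), the contribution from $\big||\eta|-\Lambda\big|>L$ tends to zero uniformly as $L\to\infty$. Near $-\Lambda$ the factor $1+\eta/\Lambda$ tends to zero. If $\operatorname{Im}a=-1/2$, then $a+i=\bar a$, and by (17) the integrand near $+\Lambda$ is asymptotically nonnegative.

The entire function $T$ is therefore positive on the real axis, and real and nonpositive on $\operatorname{Im}a=-1/2$. By two Schwarz reflections it has period $i$. By (13) it grows at most exponentially in a period strip. Hence
$$T(a)=\sum_{j=j_1}^{j_2}c_je^{2\pi ja},\qquad c_{j_1},c_{j_2}>0.$$
On the line $\operatorname{Im}a=-1/2$ we have $e^{2\pi a}<0$, so the sign of $T$ forces $j_1$ and $j_2$ to be odd. Gaussian convolution is injective on measures of exponential growth, so $M$ has a density of the same form. This density is positive except at finitely many points.

Suppose now that $s_1\le s_2$ and that, on every bounded range of $y$, eventually
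$$\xi(x_0+\lambda y)\ge\xi(x_0)+\lambda\min(s_1y,s_2y).\tag{19}$$
Then (11) gives $M((y-1,y+1))\le Ce^{-2\pi\min(s_1y,s_2y)}$, whence $-s_2\le j_1\le j_2\le-s_1$. We have obtained the **selection rule**: *if (19) holds along a regular sequence, then $[s_1,s_2]$ contains an odd integer.*

### 3.3 Density of quasi-species

We first bound the gaps of the support near a regular sequence. For small $\epsilon>0$, the function
$$\varphi(z)=\frac{(1+\cos z)\big((\pi+\epsilon)^2-z^2\big)}{(\pi^2-z^2)^2}$$
is integrable, has spectrum in $[-1,1]$, and is nonpositive for $|z|\ge\pi+\epsilon$. Poisson summation over the odd multiples of $\pi$ gives $\int\varphi=4\pi\varphi(\pi)>0$.

Consider $\chi_a(y)\,\varphi((1-\epsilon)\Lambda(y-a))$ for bounded real $a$. Its integral against $\sigma$ is exponentially small, by (15). Its integral against $(\bar m/m_0)\,dy$ is at least $c/\Lambda$. So its integral against $\rho$ is positive. On bounded ranges of $y$, all gaps are therefore at most $(2\pi+o(1))/\Lambda$.

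The opposite bound cannot use analyticity of $f$, which may fail. Write $\chi_0$ times the rescaled $f$ as $F_1+F_2$, where $F_1$ consists of the frequencies $|\eta|\le(1+\epsilon)\Lambda$ of $\chi_0F$. By (16) there is $c_1=c_1(\epsilon)>0$ such that, for complex $z$ and bounded real $y$,
$$|F_1(z)|\le C\Lambda e^{(1+\epsilon)\Lambda|\operatorname{Im}z|},\qquad|F_2^{(j)}(y)|\le\Lambda^je^{-c_1\Lambda}\quad(j\le c_1\Lambda).$$

Every point where $M$ has positive density is a limit of points $y_0$ with $F(y_0)\ge c$. Let $\varrho\le c_1/4$. Choose at most $c_1\Lambda$ zeros $y_j$ of $F_1+F_2$ within distance $\varrho$ of $y_0$, where each support point may be listed twice. Newton's formula bounds the Hermite interpolant of $F_2$ at these points by $e^{(2\varrho-c_1)\Lambda}=o(1)$ on the disc $|z-y_0|\le\varrho$. The sum of $F_1$ and this interpolant is entire and vanishes at the $y_j$. Jensen's formula gives
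$$\sum_j\ln\frac\varrho{|y_j-y_0|}\le\frac2\pi(1+\epsilon)\varrho\Lambda+O(\ln\Lambda).\tag{20}$$
With $\varrho=c_1/4$, this shows that fewer than $\lfloor c_1\Lambda\rfloor$ zeros lie within $c_1/8$ of $y_0$. So for $\varrho\le c_1/8$, Eq. (20) applies to all the zeros.

The counting measures of the support, divided by $\Lambda$, are thus locally bounded. Any weak limit $\mathcal N$ satisfies
$$\int\ln^+\frac{\varrho}{|y-y'|}\,d\mathcal N(y')\le\frac{(1+\epsilon)\varrho}\pi$$
for almost every $y$. Integrating in $y$ and letting $\varrho,\epsilon\to0$ gives $\mathcal N\le dy/2\pi$. Together with the gap bound, this proves that along a regular sequence, for every bounded interval $I$,
$$\#\big(\operatorname{supp}\nu\cap(x_0+\lambda I)\big)\sim\frac k{2\pi}\,\lambda|I|.\tag{21}$$

## 4 Comparison with a trial population

In this section $\beta>1/2$. We show that $f$ cannot be very small on too large a set.

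Fix $\epsilon\in(0,1)$ and $\Delta>0$. Let $x^*\in[0,\ell]$ and $\kappa$ satisfy
$$X(\kappa)\asymp\ell,\qquad\Delta\,d(x^*)\le(1-\epsilon)X(\kappa).\tag{22}$$
We now put $\lambda=\psi'(\kappa)$, $\Lambda=\kappa\lambda$ and $w=B\lambda$. The large constant $B$ depends only on $K$ and $\epsilon$, and **not on $\Delta$**. Note that $\ell\asymp\lambda\Lambda$. The compact set
$$\Sigma=\{x\in[0,\ell]:f(x)\le e^{-(1+\epsilon)\psi(\kappa)}\}$$
contains all nonnegative support points.

For $x^*\le\ell/2$, let $x^\circ=x^*-(1-\epsilon/2)X(\kappa)/\Delta$ and
$$\tilde\xi(x)=X(\kappa)-\frac\Delta2\int_x^\infty\Big(\tanh\frac{s-x^\circ}w-\tanh\frac{s-x^*}w\Big)ds.$$
For $x^*>\ell/2$, reflect this profile and $x^\circ$ about $x^*$. In both cases $\tilde\xi$ is a ramp of slope $\pm\Delta$ between the levels $\epsilon X(\kappa)/2$ and $X(\kappa)$. Its convex corner $x^\circ$ is at distance at least $c\ell$ from $[0,\ell]$.

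Let $q=X^{-1}(\tilde\xi)$ and $\phi(x)=\int_0^xq$. For a phase $\theta$, the trial population is the signed measure
$$\tilde\nu=(m+g)\sum_{n\in\mathbb Z}e^{in(\phi+\theta)}=\sum_{\phi(x)+\theta\in2\pi\mathbb Z}\frac{2\pi\,(m+g)(x)}{q(x)}\,\delta_x.\tag{23}$$
Here $g$ is an exponentially small correction. In Appendix A we construct $g$, an amplitude $\mathcal A\ge c\lambda e^{-\psi(\kappa)}$ and an increasing phase $\Phi=\phi+\delta$, all independent of $\theta$. On $[0,\ell]$ they satisfy
$$K*\tilde\nu-W=\mathcal A\,\big[1+\cos(\Phi+\theta)-(3+o(1))\Lambda^{-10}\big],\tag{24}$$
$$\delta'=\frac{\pi\Delta}{2w}(1+e_1)\operatorname{sech}^2\frac{x-x^*}w+e_2,\qquad|e_1|\le0.01,\quad\int_0^\ell|e_2|\le\frac\pi2+o(1).\tag{25}$$

We compare the sign changes of $\nu-\tilde\nu$ with those of $v=K*(\nu-\tilde\nu)$. Let $n_+(\theta)$ be the number of cells $2\pi j\le\phi+\theta<2\pi(j+1)$ that meet $\Sigma$. Let $n_-(\theta)$ be the number of integers $j$ such that $|\Phi+\theta-2\pi j|\le\pi-4\Lambda^{-5}$ at some point of $\Sigma$.

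By (24), $v<0$ at each such point. Between two of them with different $j$ there is a point where $\cos(\Phi+\theta)=-1$, and there $v>0$ because $f\ge0$. Convolution with $K$ does not create sign changes. In Appendix B we take the boundary $x=0$ into account and deduce
$$n_-(\theta)\le n_+(\theta)+1.\tag{26}$$

Now integrate over $\theta\in[0,2\pi]$. The integral of $n_+$ is the length of $\phi(\Sigma)+[-\pi,\pi]$, namely
$$2\pi+\int_\Sigma\phi'+\sum_I\min\Big(2\pi,\int_I\phi'\Big),$$
where $I$ runs over the bounded gaps of $\Sigma$. The integral of $n_-$ is at least $1-O(\Lambda^{-5})$ times the same expression with $\Phi$ in place of $\phi$. Both expressions are $O(\kappa\ell)=O(\Lambda^2)$. Thus (26) gives
$$\int_\Sigma\delta'-\int_{[0,\ell]\setminus\Sigma}\max(-\delta',0)\le2\pi+o(1).$$
Inserting (25), we conclude that *under the conditions (22), for large $G$,*
$$\frac\Delta{2w}\int_\Sigma\operatorname{sech}^2\frac{x-x^*}w\,dx\le2.55.\tag{27}$$
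What matters about the last constant is that it is smaller than 3.

## 5 Speciation under strong competition

### 5.1 A lower bound and the continuous phase

Let $x^*>0$ be in the bulk, with $k(x^*)<\infty$. Suppose that $\xi(x^*)\le(1-\epsilon)(d(x^*)-2\epsilon\ell)$ along a sequence. Minimize $\xi(x)+(1-\epsilon)|x-x^*|$ over $[\epsilon\ell,(1-\epsilon)\ell]$.

A minimizer $x_0$ has $\xi(x_0)\le\xi(x^*)$ and $d(x_0)\ge2\epsilon\ell$. The minimizers form a regular sequence and satisfy (19) with $s_2=-s_1=1-\epsilon$. This contradicts the selection rule. Hence, uniformly in the bulk,
$$k(x)=\infty\qquad\text{or}\qquad\xi(x)\ge d(x)-o(\ell).\tag{28}$$

If $\beta<1/2$, the function $X$ is bounded, so only the first possibility remains. By (11), $f=0$ throughout the bulk.

Apply $\prod_{j\le n}(1-a_j^2\partial_x^2)$ to $f=K*(\nu-m)$ on $x>0$. The result is $\nu-m$ convolved with the remaining factors of $K$, and it tends weakly to $\nu-m$ as $n\to\infty$. So $\nu=m\,dx$ in the positive half of the bulk. By symmetry, this proves **(b)**.

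### 5.2 The discrete phase in the bulk

From now on $\beta>1/2$. For a bulk point $x^*>0$, use (27) with $\Delta=2.6$ and $X(\kappa)=2.6\,d(x^*)/(1-\epsilon)$. If $\Sigma$ were all of $[0,\ell]$, the left side would tend to $2.6$. So the complement of $\Sigma$ has measure at least $c\lambda$ within distance $O(\lambda)$ of $x^*$.

At some point of this neighbourhood, (11) therefore holds for the $k$ defined by $\psi(k)=(1+2\epsilon)\psi(\kappa)$. For small $\epsilon$ we get $\xi\le2.7\,d(x^*)$ at that point. Consequently
$$\underline\xi(x^*):=\min_{0\le x\le\ell}\big[\xi(x)+2.8|x-x^*|\big]\le2.7\,d(x^*)+o(\ell).\tag{29}$$

The minimizers $x_0$ in (29) stay in the bulk and form a regular sequence. Moreover $|x_0-x^*|=O(\psi'(k(x_0)))$. Otherwise (19) would hold along a subsequence with $s_1=s_2=\pm2.8$, against the selection rule. In particular $x_0=x^*+o(\ell)$ and $\xi(x_0)=\underline\xi(x^*)+o(\ell)$.

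The functions $\underline\xi(\ell z)/\ell$ are $2.8$-Lipschitz. Let $\Xi(z)$ be a locally uniform limit on $(0,1)$. By (28) and (29),
$$\min(z,1-z)\le\Xi(z)\le2.7\min(z,1-z).$$

Suppose that $\Xi'(z_0)=s$. Minimize $\xi(x)-s(x-\ell z_0)+\epsilon|x-\ell z_0|$ over $|x-\ell z_0|\le c\ell$, with $c$ small. We know that $\xi\ge\underline\xi$, with equality up to $o(\ell)$ at points within $o(\ell)$ of any bulk point. The minimizers are therefore $\ell z_0+o(\ell)$. They are regular and satisfy (19) with $s_{1,2}=s\mp\epsilon$.

Since $\epsilon$ is arbitrary, $s$ is an odd integer, and $|s|\le2.8$ leaves only $s=\pm1$. Thus $\Xi$ is $1$-Lipschitz and vanishes at both ends, which gives
$$\Xi(z)=\min(z,1-z).$$
Every bulk point $x^*$ is therefore within $O(\psi'(k))$ of a regular point with $k\sim X^{-1}(d(x^*))$. Summing (21) over consecutive intervals proves (6) for $0<z_1<z_2<1$.

### 5.3 The edges and the total number

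It remains to exclude an accumulation of quasi-species near $0$ or $\ell$. In Section 4 take $\epsilon=1/2$, which fixes $B\ge1$, and $X(\kappa)=\Delta\ell$. Then (22) holds for every $x^*\in[0,\ell]$.

Suppose that an interval $I\subset[0,\ell]$ of length $c_0\lambda$ contains $n=\lceil\psi(\kappa)\rceil$ support points. By (3), $\int|\zeta|^ne^{-\psi(\zeta)}d\zeta\le C\kappa(C_0\kappa)^n$, with $C_0$ depending only on $K$. Hence the $n$th derivative of $f$ on $I$ is at most $\ell^C(C_0\kappa)^n$. If $r>0$, we use $(r+x)f$ in place of $f$.

The interpolation remainder at the $n$ zeros gives
$$f\le\ell^C\,(eC_0c_0\Lambda/n)^n\qquad\text{on }I.$$
Since $\Lambda/n\to\beta$, a small $c_0\le1$ depending only on $K$ ensures $I\subset\Sigma$. With $x^*$ the centre of $I$, Eq. (27) then gives $\Delta c_0/(5B)\le2.55$. This is false if we choose $\Delta=13B/c_0$.

With this choice, every interval of length $c_0\lambda$ contains $O(\Lambda)$ support points. The support is finite, and the region $d(x)\le\epsilon\ell$ contains $O(\epsilon\,\ell X^{-1}(\ell))$ of its points. So (6) extends to $z_1=0$ and $z_2=1$.

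Finally, (3) gives $X^{-1}(x)\sim[2\pi(2\beta-1)x/A^2]^{1/(2\beta-1)}$. By symmetry,
$$\mathcal L\sim\frac2\pi\int_0^{\ell/2}X^{-1}(x)\,dx\sim\frac{2\beta-1}{2\pi\beta}\,\ell\left(\frac{\pi(2\beta-1)\ell}{A^2}\right)^{\frac1{2\beta-1}}.$$
With $\ell^2\sim G/K(0)$ this is (7), and **(a)** is proved. Two special cases are
$$K_0=e^{-x^2/2}:\quad\mathcal L\sim\frac34\Big(\frac6\pi\Big)^{1/3}G^{2/3},\qquad\qquad K_0=\operatorname{sech}x:\quad\mathcal L\sim\frac2\pi\,G.\tag{30}$$

## 6 Discussion

We have determined how diversity grows with competition in the model of Bagnoli and Bezzi. For their Gaussian kernel, a large number $\mathcal L$ of quasi-species requires $G\sim(4/3)^{3/2}(\pi/6)^{1/2}\mathcal L^{3/2}\approx1.11\,\mathcal L^{3/2}$, for every fixed $r$. The occupied range grows only like $G^{1/2}$, so the spacing in the bulk shrinks like $R\,G^{-1/6}$. The range of the competition therefore sets no fixed limit to similarity.

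For the whole family of kernels, the mean local spacing $2\pi/k$ obeys one law, $\int_0^k(\hat K'/\hat K)^2\sim2\pi d$. Here $d$ is the distance to the fitness maximum or to the edge of the population, whichever is nearer. Every growth exponent $\beta/(2\beta-1)\ge2/3$ occurs. When the integral converges at infinity, no finite spacing solves this relation and a continuum appears.

Continuous coexistence on the linear landscape thus needs neither a kink in the kernel nor a tuning of $G$. This is compatible with the structural instability results [6, 7], which allow arbitrary small changes in the shape of the landscape.

The results concern vanishing mutation rate and give no rate of convergence. The borderline case $\beta=1/2$, product kernels with $r>0$, and the kernels $\exp(-|x|^\alpha/\alpha)$ with $\alpha\ne2$ are not covered.

## Appendix A: Properties of the trial population

We prove (24) and (25). In this Appendix $c$ and $C$ depend only on $K$ and $\epsilon$. The constants in $O(\cdot)$ and $\asymp$ may depend on all fixed parameters, including $\Delta$ and $B$. Every requirement on $B$ will have the form $B\ge C$.

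Let $\mathcal U$ be the strip $|\operatorname{Im}z|\le w$, together with the discs of radius $\lambda\sqrt\Lambda$ centred at real points farther than $2\lambda\sqrt\Lambda$ from both $x^\circ$ and $x^*$. In $\mathcal U$ we have $\tilde\xi'=O(1)$. By (3), $q$ is analytic there, with $q(z)\sim q(\operatorname{Re}z)$ and
$$q'=\frac{2\pi\tilde\xi'}{\psi'(q)^2}=O(\lambda^{-2}),\qquad\operatorname{Re}q\ge4\kappa_1,\qquad\kappa_1=c\kappa.$$

**Expansion of a harmonic.** Let $U$ be analytic in the strip, with $|U(z)|\le\ell^2(1+|z|)$. Put $N=\lceil5\psi(\kappa)\rceil$, and let $Y_j$ be the Taylor coefficients at $s=0$ of
$$Y(s)=U(x-s)\exp\big(in[\phi(x-s)-\phi(x)+q(x)s]\big).$$
For bounded $n\ge1$ the exponential is $O(1)$ on $|s|\le w/2$. Thus $Y_j=O(U^*(2/w)^j)$, where $U^*$ is the maximum of $|U(x-s)|$ on that disc. We claim that, for real $x$,
$$K*(Ue^{in\phi})=e^{in\phi}\sum_{j<N}i^jY_j\hat K^{(j)}(nq)+O\big(e^{-4\psi(\kappa)}(1+|x|)\big).\tag{A1}$$

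Take an even cutoff $\vartheta$, equal to $0$ for $|\zeta|\le\kappa_1$ and to $1$ for $|\zeta|\ge2\kappa_1$, with $|\vartheta^{(j)}|\le(CN/\kappa)^j$ for $j\le2N$. It is obtained by repeated convolution with narrow boxes [15]. Split $K=K^\flat+K^\sharp$, where $\hat K^\sharp=\vartheta\hat K$.

The part $K^\flat$ is entire, with $|K^\flat(s-iw)|\le\ell^Ce^{2\kappa_1w}(1+|s|)^{-3}$. On the line $\operatorname{Im}z=w$ we have $|e^{in\phi}|\le e^{-4n\kappa_1w}$. Moving the integration to that line puts the contribution of $K^\flat$ into the error term, if $B\ge C$.

For the other part, Cauchy's estimates for $\hat K$ give
$$|K^\sharp(s)|\le C\kappa\min\big(1,\,e^{-2N}(s_0/|s|)^{2N}\big),\qquad s_0=C\lambda.$$
Take $w\ge2es_0$, and replace $Y$ by its Taylor polynomial in $\int K^\sharp(s)e^{-inqs}Y(s)\,ds$. For $|s|\le s_0$ the remainder is $O(U^*e^{-N})$. For real $|s|\ge s_0$, the polynomial is $O(NU^*(|s|/s_0)^N)$ and $|Y(s)|=|U(x-s)|$. The total error is $O(\ell^Ce^{-N}(1+|x|))$. The moments of $K^\sharp(s) e^{-inqs}$ are exactly $i^j\hat K^{(j)}(nq)$, which proves (A1).

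For large $n$ we use the cutoff $\vartheta(\zeta/n)$. The two parts are then directly bounded by $(n\ell)^C(1+|x|)$ times $e^{-2n\kappa_1w}$ and $e^{-c\psi(n\kappa_1)}$, respectively. So all harmonics $n\ge n_0=C$ together fit into the error term of (A1).

For $n<n_0$ and $j<N$, apply Cauchy's formula on $|\zeta|=cj/\lambda$. On this circle $\psi(nq+\zeta)=\psi(nq)+\psi'(nq)\zeta+O(j^2/\Lambda)$. This gives
$$\hat K^{(j)}(nq)/\hat K(nq)=(-\psi'(nq))^j+O\big((C\lambda)^j/\Lambda\big).$$
For $B\ge C$, the sum in (A1) is therefore
$$\hat K(nq)\big[Y(-i\psi'(nq))+O(U^*/\Lambda)\big].\tag{A2}$$
The sum is analytic in $x$, and (A2) also holds for complex $x$ in $\mathcal U$ with its widths halved.

**The first harmonic.** For $n=1$, write the sum as $\hat K(q)S$ when $U=1$, and as $\hat K(q)SQ$ when $U(z)=\ell-z$. Taylor's formula for $\phi$ and the expression for $q'$ give
$$\ln S=-2\pi i\int_0^1(1-t)\,\tilde\xi'\big(x+it\psi'(q)\big)\,dt+O(1/\Lambda).\tag{A3}$$
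Splitting $U(x-s)=(\ell-x)+s$ gives
$$Q=\ell-x-i\psi'(q)+O(\lambda/\Lambda).\tag{A4}$$

If $r>0$ the kernel is Gaussian, so $\lambda=\kappa$ and $\Lambda=\kappa^2$. The last term of (10) adds to $K*(me^{in\phi})$ the quantity
$$-r^2\int_0^\infty e^{-s(r+x)}\,(K*e^{in\phi})(x-s)\,ds.\tag{A5}$$
For $n=1$, insert (A1) and factor out $e^{i\phi}\hat K(q)S$ at the point $x$. The remaining integral has the form $\int_0^\infty e^{-s(r+x+iq)}Z(x,s)\,ds$, with $\partial_s^jZ=O(\lambda^{-j}e^{O(s/\lambda)})$. For $x\ge0$, thirty integrations by parts turn it into
$$\sum_{j<30}\frac{\partial_s^jZ(x,0)}{(r+x+iq)^{j+1}}+O(\Lambda^{-30}).$$
This finite sum is analytic and $O(1/\kappa)=O(\lambda/\Lambda)$ on the whole strip $|\operatorname{Im}x|\le c\lambda$. We absorb it into $Q$, and (A4) remains valid on that strip.

Define
$$\mathcal A=2\hat K(q)|SQ|,\qquad\delta=\arg S+\arg Q.$$
We have $|S|\asymp1$ and $|Q|\ge c\lambda$. Also $\delta'=O(1/\lambda)=o(\kappa)$, so $\Phi$ is increasing. On $[0,\ell]$, the harmonics $n=\pm1$ of $m$ contribute $\mathcal A[\cos(\Phi+\theta)+o(\Lambda^{-10})]$. By (A1), (A2) and (A5), the harmonics $|n|\ge2$ contribute $O(e^{-c\Lambda}\mathcal A)$.

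By Cauchy's estimate in $\mathcal U$, the error term in (A3) has total variation on $[0,\ell]$ at most
$$O\Big(\frac1\Lambda\Big[\frac{\lambda\sqrt\Lambda}w+\frac\ell{\lambda\sqrt\Lambda}\Big]\Big)=o(1).$$
In the derivative of the main term, the corner $x^\circ$ contributes an exponentially small amount. The imaginary shift changes $\operatorname{sech}^2((x-x^*)/w)$ by a relative amount at most $C/B$. This gives the first term of (25).

By (A4), $Q'=-1+O(1/\Lambda)$ and $\operatorname{Im}Q<0$. Hence $\arg Q$ is decreasing, up to a variation $O(\Lambda^{-1}\ln\Lambda)$. It goes from $o(1)$ at $x=0$ to $-\pi/2+o(1)$ at $x=\ell$. This completes (25).

**The correction.** Cauchy's estimates give $\mathcal A^{(j)}=O(\lambda^{-j}\mathcal A)$ on the real line for each fixed $j$. Put
$$\varsigma=\lambda\Lambda^{-1/4},\qquad\Pi(\zeta)=1-\big(1-e^{-\varsigma^2\zeta^2}\big)^{30},\qquad g=(1-3\Lambda^{-10})\,(\Pi e^\psi)(-i\partial_x)\,\mathcal A.$$
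The kernel of $\Pi$ is a combination of Gaussians of width $O(\varsigma)$. It has unit mass, and its moments of orders $1$ to $59$ vanish. Therefore
$$K*g=\mathcal A\,\big(1-3\Lambda^{-10}+O(\Lambda^{-15})\big).$$

To bound $g$, shift the Fourier integral for the kernel of $\Pi e^\psi$ by $\pm iL/\lambda$, with $L$ large and fixed. For $|\operatorname{Im}s|\le w$ this kernel is at most
$$O\big(e^{-L|\operatorname{Re}s|/\lambda}\big)\int\exp\big[\psi(|\zeta|+L/\lambda)+w|\zeta|-\varsigma^2\zeta^2\big]d\zeta.$$
For $|\zeta|\le\kappa\Lambda^{-1/8}$, the two positive terms of the exponent are $o(\Lambda)$. Beyond that range they are dominated by $\varsigma^2\zeta^2=\Lambda^{3/2}(\zeta/\kappa)^2$. So, in the strip,
$$|g(z)|\le e^{o(\Lambda)}\mathcal A(\operatorname{Re}z)\le e^{-c\Lambda}(1+|z|).\tag{A6}$$
By (A1) and (A2) with $U=g$, the nonzero harmonics of $g$ contribute $O(e^{-c\Lambda}\mathcal A)$. Adding $K*m=W$ gives (24).

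## Appendix B: Counting sign changes

We prove (26) by performing the convolution gradually, writing $v_t=K_t*(\nu-\tilde\nu)$. In the Gaussian case $K_t$ is the heat kernel of variance $t\le1$. In the product case $K_t$ is the convolution of $t$ of the factors $e^{-|x|/a_j}/2a_j$, so that each step satisfies $v_{t-1}=v_t-a_j^2v_t''$.

On a given interval, let $P(v)$ be the largest number of points with $v>0$ such that consecutive ones are separated by points with $v<0$. This number is lower semicontinuous under pointwise limits. We use a classical rule of Sturm type [14, 16].

*Suppose that $v_t$ keeps a fixed nonzero sign at the right end of the interval. Suppose also that, after the initial time, either $v_t<0$ always holds at the left end, or $v_t'>0$ always holds there. Then $P(v_t)$ does not increase.*

For a discrete step, consider the intervals of constant sign that contain the chosen points. Each either contains the right end or has an interior maximum of $|v_t|$. At that point $v_{t-1}$ has the same sign as $v_t$. When $v_{t-1}$ is a measure, convexity shows instead that it has mass of that sign in the interval.

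For the heat flow, the maximum principle connects each positive point to the initial time inside $\{v>0\}$, since a positive maximum at the left end is excluded. These paths separate the negative points from both ends, so those are also connected to the initial time. Paths of opposite signs cannot cross, and the rule follows. Initial atoms are handled by approximating them with narrow bumps. They are isolated, since in this case $f$ is analytic on $[0,\ell]$ and not identically zero.

**The ends.** Let $x_1$ be an atom of $\tilde\nu$ nearest to $-\kappa^{-1/4}/2$. By (10) and (A6), the weights of $\tilde\nu$ change sign once on $[x_1,\infty)$, from positive to negative. Let $x_2$ be an atom of $\tilde\nu$ so far to the right that $v_t(x_2)>0$ for all $t$.

By (9), $\nu$ has no mass in $[-\kappa^{-1/4},0)$. On $[x_1,x_2]$, the positive stretches of $\nu-\tilde\nu$ are separated by atoms of $\tilde\nu$, and all but the last contain a point of $\Sigma$. Initially, therefore, $P\le n_++1$.

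**First stage.** Run the heat flow up to $t_1=1/\kappa$. In the product case, apply a large fixed number $t_1$ of factors with $a_j\asymp\kappa^{-1/2}$.

During this stage the atom at $x_1$ contributes at most $-\ell^{-C}$ to $v_t(x_1)$. All positive mass of $\nu-\tilde\nu$ is at distance at least $c\kappa^{-1/4}$, and it contributes at most $\ell^Ce^{-c\kappa^{1/4}}$. Hence $v_t(x_1)<0$. The rule gives $P(v_{t_1})\le n_++1$ on $[x_1,x_2]$, and so also on $[0,x_2]$.

**Second stage.** We now work on $[0,x_2]$ and apply the rest of $K$. In $K_{t_1}*(Ue^{in\phi})$, with $U$ as in Appendix A and $n\neq0$, each integration by parts gains a factor $O(\kappa^{-1/2}/|n|)$. This uses $\kappa w\ge\kappa^{1/2}$. The function and its first three derivatives are therefore $O(n^{-2}\ell^{-1}(1+|x|))$, and further convolutions preserve this bound. The term in $r$ is treated by the analogue of (A5) at time $t$.

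Since $K_t*\nu$ is even, only the non-oscillating part $m$ contributes to the slope at the origin in the limit. For $r=0$ we obtain $v_t'(0)=1+o(1)>0$. The rule then gives $P(v)\le n_++1$.

For $r>0$ we obtain
$$v_t'(0)=1-r^2\int_0^\infty s\,e^{-sr-(1-t)s^2/2}\,ds+o(1),$$
and the $t$-derivative of the error is also $o(1)$. So $v_t'(0)$ starts positive and is strictly decreasing in $t$. We apply the rule to $v_t$ while this slope is positive, and to $-v_t$ afterwards. At the switching time $P(-v_t)\le P(v_t)$, because $v_t(x_2)>0$.

The same inequality holds at the final time, so in every case $P(-v)\le n_++1$. Section 4 showed that $P(-v)\ge n_-$. This proves (26).

## References

1. R. MacArthur and R. Levins, Am. Nat. **101**, 377 (1967).
2. F. Bagnoli and M. Bezzi, *An evolutionary model for simple ecosystems*, arXiv:cond-mat/9906164; see also Phys. Rev. Lett. **79**, 3302 (1997).
3. P.-E. Jabin and G. Raoul, J. Math. Biol. **63**, 493 (2011).
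4. V. Bansaye, V. de la Salle and G. Raoul, *Metastability of a stochastic competitive model with large phenotypic diversity*, arXiv:2612.01338.
5. S. Pigolotti, C. López and E. Hernández-García, Phys. Rev. Lett. **98**, 258101 (2007).
6. M. Gyllenberg and G. Meszéna, J. Math. Biol. **50**, 133 (2005).
7. G. Barabás, S. Pigolotti, M. Gyllenberg, U. Dieckmann and G. Meszéna, Evol. Ecol. Res. **14**, 523 (2012).
8. G. Barabás, R. D'Andrea and A. Ostling, *Species packing in nonsmooth competition models*, Theor. Ecol. **6**, 1 (2013).
9. M. C. Abbott and B. B. Machta, *A scaling law from discrete to continuous solutions of channel capacity problems in the low-noise limit*, arXiv:1710.09351.
10. I M. T. H. Firdaus, L. Barletta and A. Dytso, *An $A^{4/3}$ lower bound on the support cardinality of the amplitude-constrained AWGN channel*, arXiv:2612.01667.
11. L. Li, *Support asymptotics of the capacity-achieving input distribution for the amplitude-constrained Gaussian channel via heat flow*, arXiv:2612.10235.
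12. L. Fan, J. Zou, J. Gao and J. Wang, *Support transitions and the high-amplitude counting law for the peak-constrained scalar Gaussian channel*, arXiv:2612.08808.
13. R. MacArthur, Proc. Natl. Acad. Sci. USA **64**, 1369 (1969).
14. S. Karlin, *Total Positivity*, Vol. I (Stanford University Press, 1968).
15. L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Sections 1.3–1.4.
16. S. Angenent, J. Reine Angew. Math. **390**, 79 (1988).
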